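\documentclass{article}
\usepackage{amsmath,bm}
\newcommand{\av}[1]{\Big\langle #1\Big\rangle}
\newcommand{\bs}{\bm s}
\newcommand{\bk}{\bm k}
\newcommand{\bl}{\bm l}
\newcommand{\bn}{\bm n}
\newcommand{\bT}{\bm T}
\newcommand{\bsig}{\bm\sigma}
\newcommand{\cT}{{\cal T}}
\newcommand{\cA}{{\cal A}}
\newcommand{\fp}{{\rm fp}\!\!\int}

\begin{document}

\title{RADIATIVE CORRECTIONS TO MUON CAPTURE\\ AT ORDER $\alpha\,m_\mu/M_N$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We calculate in closed form all virtual-photon loops that contribute to muon
capture on the proton at order $\alpha m_\mu/M_N$, one order beyond existing
work. They contain a large logarithmic term that is absent for a pointlike
$V-A$ nucleon. With a form factor estimate of the three counterterms, the
singlet rate lies about 0.4\% above the present treatment.
\end{abstract}

\section{Introduction}

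Ordinary Muon Capture (OMC), $\mu^-p\to\nu_\mu n$, is our main source of
information on the pseudoscalar coupling $g_P$ of the nucleon. Chiral symmetry
predicts this coupling~\cite{ADW}, and Heavy Baryon Chiral Perturbation Theory
(HBChPT) gives a well behaved expansion of the rate, whose term linear in
$m_\mu/M_N$ is about a quarter of the leading one~\cite{BHM}. The singlet rate
has since been measured to 1\%~\cite{MuCap}. It confirms the prediction and now
also serves to measure the axial radius $r_A$, for which a three times more
precise experiment has been discussed~\cite{HKMS}. At this level QED matters.
The corrections of order $\alpha$ were first carried over from $\beta$
decay~\cite{CMS,RMK}. Combes, Mereghetti and Platter~\cite{CMP} recently added
the photon loops on the pion pole, and pointed to the terms with one more power
of $m_\mu$ as the next step. So far these terms have been represented by a proton
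size correction of $-0.5(1)\%$ to the atomic wavefunction~\cite{HKMS,CMP}. The
rest was neglected because of an unpublished calculation by Sirlin for a
structureless nucleon, in which it cancels or is small~\cite{HKMS}. Terms linear
in the lepton energy have been studied for the $\gamma W$ box in $\beta$
decay~\cite{Gorchtein}, where the pion pole plays no role.

In the following we first present the complete photon-loop amplitude at order
$\alpha m_\mu/M_N$, together with its counterterms and their running. It shows
that the cancellation for a structureless nucleon does not survive the physical
magnetic moments. We then derive this result, for the contact interaction and for
the pion pole in turn. Finally, we estimate the counterterms and discuss the
consequences for $r_A$ and $g_P$. Only this last step involves a model.

\section{Ordinary Muon Capture}

Let $\bsig$ and $\bs$ be the Pauli matrices of the lepton and the nucleon, and
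let the neutrino have energy $E$ and direction $\bn$. We write
$X=\bsig\cdot\bs$ and $s_n=\bs\cdot\bn$. The left-handed neutrino spinor sets
$\bsig\cdot\bn=-1$ when this matrix stands leftmost, and hence
$i\bsig\cdot(\bn\times\bs)=-X-s_n$. Every amplitude $\cT$ is thus a combination
of $1$, $X$ and $s_n$. The singlet and triplet rates are
\begin{equation}
\Gamma_S=\Gamma_0\cT_S^2,\qquad
\Gamma_T=\frac{\Gamma_0}{3}\big(\cT_+^2+2\cT_-^2\big),
\label{rates}
\end{equation}
where $\Gamma_0=G_F^2V_{ud}^2|\Phi_{1s}(0)|^2E^2[1-E/(m_\mu+M_p)]/2\pi$, and
$\cT_S,\cT_+,\cT_-$ are the values of $\cT$ at
$(X,s_n)=(-3,1),(1,1),(1,-1)$. With
\[
r=m_\pi^2/m_\mu^2,\qquad \rho=r+1,
\]
the leading amplitude is $\cT=1-g_AX-g_As_n/\rho$, which gives the leading rate
of ref.~\cite{BHM}. The full tree amplitude with the form factors of
ref.~\cite{HKMS} has $(\cT_S,\cT_+,\cT_-)=(4.876,-1.083,0.134)$.

We take the ${\cal O}(\alpha)$ corrections from ref.~\cite{CMP}, with their
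relative factors multiplying the tree terms in exact kinematics. One order higher
there are photon loops with one vertex of the second order
Lagrangian~\cite{BKM}, recoil corrections to the kinematics of the leading loops,
and counterterms. The two-pion vertices of that Lagrangian, and their partners
with one pion and an axial source, would need a second loop. Pion loops
containing the pion mass splitting~\cite{CdV} conserve $G$ parity. They only
modify the four form factors of the tree amplitude, and we count them as part of
these. Real photon emission from particles at rest is infrared finite and
constitutes the separate process of radiative capture.

With $\mu_{V,S}=\mu_p\mp\mu_n$, $\Delta=\ln(\mu^2/m_\mu^2)$ and
$\kappa=\alpha m_\mu/(8\pi M_N)$, we find
\begin{align}
\delta\cT&=\kappa\,\big[(t_1+c_1)+(t_X+c_X)X+(t_n+c_n)s_n\big],
\label{main}\\
t_1&=3(g_A\mu_V-1)\Delta+10+9g_A\mu_V-2g_A(\mu_VK_P+\mu_SK_\delta),\nonumber\\
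t_X&=-\big(3\mu_V-\tfrac92g_A+\tfrac32g_A\mu_S\big)\Delta
     -7\mu_V-6g_A(1+\mu_S)\nonumber\\
   &\quad-g_A\big[Y-\mu_VK_\delta+\mu_S(C+\Xi)\big],\nonumber\\
t_n&=-g_A\big[R/\rho-\mu_VK_\delta-\pi\mu_V(\rho\psi-\sqrt r)+\mu_SC\big].
\nonumber
\end{align}
The loop functions are built from $\psi=\arctan(1/\sqrt r)$, $L=\ln(1+1/r)$ and
\[
\Phi=\int_r^\infty\frac{\ln y\,dy}{y^2-1},\qquad
N=\frac12\Big[\rho\Phi-1-\frac{r\ln r}{r-1}\Big].
\]
For any value of $m_\pi/m_\mu$ they read
\begin{align}
K_\delta&=\tfrac\pi2\big[\sqrt r-(r-1)\psi\big],\qquad
K_P=\tfrac12\big[\ln r+\rho L-(r-1)\Phi\big],\nonumber\\
C&=\tfrac14\big[(7-3r)N-(r+5)\Phi+1-r+\ln r+\rho^2L\big],\nonumber\\
\Xi&=\tfrac12\big[(r-1)N+\rho\Phi-3\big],\nonumber\\
Y&=\tfrac\pi2\big[\rho\psi-(r-1)\sqrt r/\rho\big]\nonumber\\
 &\quad+\tfrac14\big[(r-5)N+(3-r)(\Phi+\rho L+\ln r/\rho)+r-1\big],
\label{fun}\\
R&=4\pi\big[(r^2-r+1)\psi-(r-1)\sqrt r+2r^{3/2}/\rho^2\big]
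   +8/\rho+4(3r+1)\ln r/\rho^2\nonumber\\
 &\quad+\tfrac14\big[(3r^2+12r-23)N-(3r^2+6r-13)\Phi+r^2+12r+3\nonumber\\
 &\qquad\quad+(3r-17)\ln r-(r^3+11r^2-37r+1)L\big].\nonumber
\end{align}
Since there are only three amplitudes, all local operators of this order act in
OMC like
\begin{align}
{\cal L}_{\rm ct}=-\sqrt2G_FV_{ud}\,\kappa\Big[&c_1\,n^\dagger p\;\bar\nu P_R\mu
+c_X\,n^\dagger s^ip\;\bar\nu\Sigma^iP_R\mu\nonumber\\
&+\frac{c_n}{m_\mu}\,n^\dagger s^ip\;(i\nabla^i\bar\nu)\gamma^0P_L\mu\Big],
\end{align}
with $\Sigma^i$ the Dirac spin matrices. Scale independence of
Eq.~(\ref{main}) requires
\begin{equation}
\frac{dc_1}{d\ln\mu}=6(1-g_A\mu_V),\quad
\frac{dc_X}{d\ln\mu}=6\mu_V-9g_A+3g_A\mu_S,\quad
\frac{dc_n}{d\ln\mu}=0 .
\end{equation}
In neutron decay such terms are suppressed by the electron energy, so they do not
affect the extraction of $g_A$ and $V_{ud}$.

At the physical point $r=1.7449$ one has $K_\delta=1.317$, $K_P=0.543$,
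$C=-0.739$, $\Xi=-0.121$, $Y=3.037$ and $R=25.43$. With $g_A=1.2756$,
$\mu_V=4.706$ and $\mu_S=0.880$ this gives $t_1=15.01\Delta+54.56$,
$t_X=-10.06\Delta-42.33$ and $t_n=5.55$. Eq.~(\ref{rates}) then yields
\begin{align}
\delta\Gamma_S/\Gamma_S&=\phantom{-}1.34\times10^{-5}\,
\big[45.2\,\Delta+187.1+c_1-3c_X+c_n\big],\label{dS}\\
\delta\Gamma_T/\Gamma_T&=-4.41\times10^{-5}\,
\big[4.95\,\Delta+21.4+c_1+c_X+1.66\,c_n\big].\label{dT}
\end{align}
Note that the coefficient of $\Delta$ vanishes for $g_A=\mu_V=\mu_S=1$, in line
with Sirlin's observation. {\em For the physical nucleon the logarithm alone
raises the singlet rate by $0.24\%$ at $\mu=m_\rho$}, more than twice the
uncertainty assigned to all radiative corrections in ref.~\cite{HKMS}.

\section{The contact Loops}

We set $m_\mu=1$, $a=\alpha/4\pi$ and $\lambda=1/2M_N$, so that
$\kappa=a\lambda$. The loops are evaluated in Feynman gauge and in
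$d=4-2\epsilon$ dimensions, with muon and proton at rest. The Coulomb region is
then scaleless, and the result is the coefficient that multiplies the atomic
wavefunction~\cite{BS}. Photons that begin and end on the nucleon line are
scaleless as well. We use $\overline{\rm MS}$ subtraction and perform the index
contractions left after tensor reduction in three dimensions. Let
\[
\langle f\rangle=\int\!\frac{d^dk}{i\pi^{d/2}}\,f,\qquad
D_0=k_0^2-\bk^2,\qquad D_\mu=D_0+2k_0 .
\]
In denominators $k_0$ means $k_0-i0$ unless stated otherwise.

For proton momentum $\bm\Pi$ and neutron momentum $\bm P'$ the weak contact
vertex is
\begin{align}
w&=w_0+\lambda\big[\bsig\cdot(\bm P'+\bm\Pi)
+i\mu_V\bsig\cdot\big(\bs\times(\bm P'-\bm\Pi)\big)
-g_A\bs\cdot(\bm P'+\bm\Pi)\big],\nonumber\\
w_0&=1-g_AX,\qquad
\lambda\bm w'\equiv\partial w/\partial\bm\Pi
=\lambda\,(\bsig-i\mu_V\bsig\times\bs-g_A\bs).
\end{align}
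A photon of momentum $k$ can leave the proton, the neutron or the vertex:
\begin{equation}
T^\mu=\frac{w|_{\bm\Pi=-\bk}\,(1,\bm j_p)}{-k_0-\lambda\bk^2}
+\frac{(0,\bm j_n)\,w}{k_0+i0}+(0,\lambda\bm w'),
\label{T}
\end{equation}
with $\bm j_p=-\lambda(\bk+i\mu_p\bs\times\bk)$ and
$\bm j_n=-i\lambda\mu_n\bs\times\bk$. Absorbing it on the muon gives
\begin{equation}
\delta\cT=-a\av{\frac{2T^0+(k_0-\bsig\cdot\bk)(T^0+\bsig\cdot\bT)}{D_0D_\mu}},
\end{equation}
where the lepton matrices in $w$ stand to the left. The $\bm P'$ terms of $w$
just multiply the leading loop and are part of the ${\cal O}(\alpha)$ factor. A
piece $\lambda k^\mu w_0/k_0$ of $T^\mu$ cancels $D_\mu$ and is scaleless. What
remains at order $\lambda$ is
\begin{equation}
\frac{T^\mu}{\lambda}=\Big(\frac{\bk\cdot\bm w'}{k_0}-\frac{D_0w_0}{k_0^2},\;
\bm w'+\frac{i\mu_pw_0\,\bs\times\bk}{k_0}
-\frac{i\mu_n\,\bs\times\bk\,w_0}{k_0+i0}\Big).
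\end{equation}
Terms $\propto\delta(k_0)$ are scaleless here, and only three integrals occur:
\begin{gather}
\av{\frac{k^ik^j}{k_0D_0D_\mu}}=\frac{\delta^{ij}}2(\Delta+3),\qquad
\av{\frac{k_0}{D_0D_\mu}}=-\frac12(\Delta+1),\nonumber\\
\av{\frac{2+k_0}{k_0^2D_\mu}}=4-6\Delta .
\label{three}
\end{gather}
Using $\bm w'\cdot\bsig=3-(2\mu_V+g_A)X$, $X^2=3-2X$ and
$s^jX\sigma^j=3+2X$, we obtain
\begin{align}
\delta\cT_{\rm c}=-\kappa\Big\{&(6\Delta-4)w_0
-(\Delta+2)\big[3-(2\mu_V+g_A)X\big]\nonumber\\
&+(\Delta+3)\big[\mu_V(X-3g_A)+2g_A\mu_SX\big]\Big\}.
\label{contact}
\end{align}
This can be tested against a relativistic result. For a Dirac nucleon with
$g_A=-1$, a Fierz transformation turns the interaction into a vector and axial
current of proton and muon. Its singlet coefficient at threshold
is~\cite{BF}
\[
1+a\Big[3\,\frac{M_N-m_\mu}{M_N+m_\mu}\ln\frac{M_N}{m_\mu}-6\Big].
\]
The logarithm linear in $m_\mu/M_N$ equals $-6\kappa\Delta$ at $\mu=M_N$, as does
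that of $\delta\cT_{\rm c}/w_0$.

\section{The Pion Pole}

The lepton equations of motion turn the $\pi\mu\nu$ vertex into a Yukawa
coupling. The pole term of $\cT$ is then $-g_A\cA$, with tree value
$\cA_0=\bs\cdot\bm Q/(r-t)$. Here $Q=(\omega,E\bn)$ is the pion momentum and
$t=Q^2$. Recoil gives $\omega=E-1=-\lambda$ and $t=-1-2\omega$. The nucleon mass
difference is of higher order inside the loops.

A pion of momentum $l=Q-k$ is emitted with the vertex
$\bs\cdot\bl-\lambda l_0\,\bs\cdot(\bm P'+\bm\Pi)$. We proceed as in
Eq.~(\ref{T}), with the seagull obtained by gauging both $l$ and $\bm\Pi$. After
removing $\lambda k^\mu\bs\cdot\bl/k_0$ one finds
\begin{align}
T^\mu&=\Big(-\frac{\bs\cdot\bl}{k_0},\,\bs\Big)
+\lambda\Big(-\frac{D_0\,\bs\cdot\bl}{k_0^2},\,\bm 0\Big)
+\lambda\,(\bs\cdot\bk,\,k_0\bs)+\lambda\,(0,\bT_m),\label{Tpi}\\
\bT_m&=(i\mu_V\bm A-\mu_S\bm B)\,\frac{\rm P}{k_0}
+i\pi\delta(k_0)\,(i\mu_S\bm A-\mu_V\bm B),\nonumber
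\end{align}
where $\bm A=\bl\times\bk$ and
$\bm B=\bl\,(\bs\cdot\bk)-\bs\,(\bl\cdot\bk)$. The photon ends on the muon or on
the pion. With $D_\pi=l^2-r$,
\begin{equation}
\delta\cA=a\av{\frac1{D_0D_\pi}\Big[
\frac{2T^0+(k_0+\bsig\cdot\bk)(T^0-\bsig\cdot\bT)}{D_\mu}
+\frac{T\cdot(2Q-k)}{r-t}\Big]}.
\label{loop}
\end{equation}
For $T^\mu=k^\mu$ the bracket equals $-D_\pi/(r-t)$, so the removed piece is
indeed scaleless.

We give $D_\mu$ and $D_\pi$ the Feynman parameters $y$ and $z$, and define
\[
u=1-z,\quad h=z(r+u),\quad H=h+u^2,\quad
\phi=\arctan\frac u{\sqrt h},\quad\theta=\phi+\frac\pi2 .
\]
An unlabelled $\int$ means $\int_0^1dz$. The shift of the loop momentum turns a
numerator $f$ into $\bar f+f_KK$. Here $\bar f$ is its value at $k=(\eta,z\bn)$,
and $-g^{\mu\nu}K$ replaces a pair of shifted momenta. At $\omega=0$,
\begin{align}
\av{\frac f{D_0D_\mu D_\pi}}&=-\int\!\!\int_0^u\!dy
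\Big[\frac{\bar f|_{\eta=-y}}{y^2+h}
+\frac{f_K}2\big(\Delta-\ln(y^2+h)\big)\Big],\label{tri}\\
\av{\frac{-f}{k_0D_0D_\mu D_\pi}}&=\int\!\!\int_0^u\!dy\int_{-y}^\infty\!d\eta
\Big[\frac{2\bar f}{(\eta^2+h)^2}+\frac{f_K}{\eta^2+h}\Big],\label{box}\\
\av{\frac f{k_0^2D_\mu D_\pi}}&=\int\!\!\int_{-u}^\infty\!d\eta\,(\eta+u)
\Big[\frac{4\bar f}{(\eta^2+h)^2}+\frac{2f_K}{(\eta^2+h)^{1+\epsilon}}\Big].
\label{tri2}
\end{align}
If $f$ does not contain $k_0$, Eq.~(\ref{box}) becomes
\[
\int\Big[\bar f\,\frac{u\theta}{h^{3/2}}
+f_K\Big(\frac{u\theta}{\sqrt h}-\frac12\ln\frac Hh\Big)\Big],
\]
and the $\pi/2$ in $\theta$ is the contribution of $\delta(k_0)$. We write
``fp'' for an integral cut off at $z=z_0$, with negative powers and logarithms of
$z_0$ dropped.

{\em Magnetic moments.} Since $\bk\cdot\bT_m=0$, the muon numerator in
Eq.~(\ref{loop}) is $-k_0\bsig\cdot\bT_m-i\bsig\cdot(\bk\times\bT_m)$. The shift
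gives
\begin{gather*}
\bsig\cdot\bm B\to-zu(X+s_n)+2KX,\qquad
\bsig\cdot(\bk\times\bm A)\to-2K,\\
i\bsig\cdot(\bk\times\bm B)\to(X+s_n)\big[z^2u+(2-5z)K\big].
\end{gather*}
The last structure simplifies after an integration by parts with
\begin{equation}
\frac{z^2u^2}{h^{3/2}}+\frac{u(1-5z)}{\sqrt h}=\Big(\frac{2zu^2}{\sqrt h}\Big)',
\qquad
\phi'=\frac{\sqrt h}{2u}\Big(\ln\frac Hh\Big)'=-\frac{H+r}{2\sqrt h\,H}.
\label{parts}
\end{equation}
For absorption on the pion only the $\delta(k_0)$ term survives, with
$\bn\cdot\bm B=s_n\bk_\perp^2$. Altogether,
\begin{align}
\delta\cA_m/\kappa={}&2\mu_VK_P+2\mu_SK_\delta
+(X+s_n)(\mu_SC-\mu_VK_\delta)\nonumber\\
&-\mu_SX\Big(\frac\Delta2-\Xi\Big)-4\pi\mu_V\frac{s_n}\rho\int\sqrt h ,
\label{mag}
\end{align}
where
\begin{gather*}
K_\delta=\frac\pi2\int\frac u{\sqrt h},\qquad
K_P=\int\Big[\frac{u\phi}{\sqrt h}-\frac12\ln\frac Hh\Big],\\
C=-\int\Big[\frac{u^2\phi}{\sqrt h}+\frac z2\ln\frac Hh\Big],\qquad
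\Xi=\int\!\!\int_0^u\!dy\,\ln(y^2+h).
\end{gather*}
The last term of Eq.~(\ref{mag}) is a correction to the $\pi NN$ vertex. For
general momentum transfer it contains $h=zr+zu\bm Q^2$, so that
$\int\sqrt h=\sqrt r/2$ at the pion pole. We absorb this value in $g_{\pi NN}$,
as is done for pole terms in the two-nucleon force~\cite{NN}. The last term then
becomes $-\pi\mu_Vs_n(\rho\psi-\sqrt r)$.

{\em Recoil vertices.} The second and third terms of Eq.~(\ref{Tpi}) do not
contribute to absorption on the pion, because the integrands are odd in $\bl$ and
in $k_0$, respectively. For absorption on the muon, Eqs.~(\ref{tri2}) and
(\ref{tri}) give
\begin{align}
\delta\cA_2/\kappa={}&-2s_n\,\fp u\Big[\frac\theta{\sqrt h}
+\frac{u(1+u)\theta}{h^{3/2}}+\frac{1+u}h\Big]\nonumber\\
&+X\!\int\Big[\Delta-\ln H+\frac{2u\theta}{\sqrt h}\Big],\label{A2}\\
\delta\cA_3/\kappa={}&\int\!\!\int_0^u\!dy\,
\frac{y(y+z)X-z(2-y-z)s_n}{y^2+h}-X\Big(\frac\Delta2-\Xi\Big).\label{A3}
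\end{align}
Only a power divergence occurs at $z=0$ in Eq.~(\ref{A2}), and dimensional
regularization removes it.

{\em Recoil in the kinematics.} We need the leading loops to first order in
$\omega$. Define $L_t=\ln(1-t/r)$ and
\begin{gather*}
B_\mu=\av{\frac1{D_0D_\mu}}=\Delta+2,\qquad
B=\av{\frac1{D_0D_\pi}}=B_\mu-\ln r+\frac{r-t}tL_t,\\
C_0=\av{\frac1{D_0D_\mu D_\pi}},\qquad C_1=\frac{B_\mu-B+(r-t)C_0}{1-t}.
\end{gather*}
The parameter integral for $C_0$ gives $C_0(-1)=-\Phi$ and
$[(t-1)C_0]'=L_t/t-\ln r/(r-t)$. Therefore
$2C_1'(-1)=(2r+1)L+\ln r-r\Phi-1$.

The pion self-energy is $2a(t+r)B+$const. Absorption on the pion, with the first
term of Eq.~(\ref{Tpi}), corrects $\cA_0$ by the fraction
$-a(B+4\omega K_\delta)$. Up to a constant, these two add to
$a(S-4\omega K_\delta)$ with $S=-(t+3r)L_t/t$. The photon between pion and muon
has the numerator $D_\mu-2D_\pi-2\rho-2\gamma\cdot k$ and gives the fraction $ab$,
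with $b=2B_\mu-B+2\rho C_0-2C_1$. It follows that
\[
S'(-1)=3rL-(3r-1)/\rho,\qquad b'(-1)=-\Phi .
\]
Absorption on the muon gives
$a\,\bs\cdot\bm Q\,W+aX(C_1-J)$, where $h_\omega=h+2\omega zu$ and
\[
\{W,J\}=\int\!\!\int_0^u\!dy\int_{z\omega-y}^\infty\!d\eta\,
\Big\{\frac{2u(2+\eta-zE)}{(\eta^2+h_\omega)^2},\ \frac1{\eta^2+h_\omega}\Big\}.
\]
Near $z=0$ the $d$-dimensional integrand of $W$ contains
$-2\Gamma(1+\epsilon)h_\omega^{-1-\epsilon}$. So $W$ equals its finite part plus
$2[\Delta-\ln(r-t)]/(r-t)$. This infrared pole cancels against the wavefunction
factors, which do not depend on $\omega$. At $\omega=0$,
\begin{align}
\frac{d[(r-t)W]}{d\omega}={}&2\,\fp\Big[\frac{u^2(1+u)\theta}{h^{3/2}}
+\frac{u\phi}{\sqrt h}\Big]-\frac4\rho\\
&-\rho\,\fp zu\Big[\frac{(1+2u)\phi+u\theta}{h^{3/2}}
+\frac{3u^2(1+u)\theta}{h^{5/2}}+\frac{u(1+u)}{h^2}\Big],\nonumber
\end{align}
and $dJ/d\omega=-\int[z\phi/\sqrt h+zu^2\theta/h^{3/2}]$. Setting
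$\omega=-\lambda$ we arrive at
\begin{equation}
\frac{\delta\cA_4}\kappa=\frac{s_n}\rho
\Big[2S'+2b'+4K_\delta-\frac{d[(r-t)W]}{d\omega}\Big]
+X\Big[2C_1'+\frac{dJ}{d\omega}\Big].
\label{A4}
\end{equation}

{\em The remaining integrals.} The power $h^{-5/2}$ is lowered by parts with
$\rho z=2h-zh'$. Partial fractions and Eq.~(\ref{parts}) then reduce everything
to rational integrals and to
\begin{gather*}
\int\frac1{\sqrt h}=2\psi,\qquad\int\frac\phi{\sqrt h}=\Phi,\qquad
\int\frac{z\phi}{\sqrt h}=N,\\
\fp\frac\theta{z\sqrt h}=\frac{r\ln r-\pi\sqrt r}\rho-2,\qquad
\int\frac\theta{(\rho-z)\sqrt h}=\frac\pi{\rho\sqrt r}+\frac Lr
+\frac{\ln r}{\rho r}.
\end{gather*}
For the second of these, put $z=\rho\sin^2\beta$. Then
$\phi=\pi/2-\beta-\arctan(r\tan\beta)$, and the derivative of the integral with
respect to $r$ is $-\ln r/(r^2-1)$. The last three follow by parts. One obtains
the closed forms of Eq.~(\ref{fun}), with
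\begin{equation}
\delta\cA_2+\delta\cA_3+\delta\cA_4
=\kappa\Big[\frac R\rho\,s_n+\Big(\frac\Delta2+Y\Big)X\Big].
\label{sum}
\end{equation}
Adding $-g_A$ times Eqs.~(\ref{mag}) and (\ref{sum}) to Eq.~(\ref{contact})
completes the derivation of Eq.~(\ref{main}).

There are several checks. At $\omega=0$ the leading loops shift the axial
coupling by the fraction $a(C_1-J)=-a(K_\delta+\Phi)=-1.32\times10^{-3}$, in
agreement with ref.~\cite{CMP}. The divergence of the new pion loops is
$\kappa X(1-\mu_S)\Delta/2$. It vanishes for a Dirac nucleon, as it must, since
the $\pi NN$ coupling is then equivalent to a renormalizable pseudoscalar one. All
functions in Eq.~(\ref{fun}) stay finite in the chiral limit $r\to0$. For
$r\to\infty$ they give
\[
R\to-\frac{4\pi}3\sqrt r-6\ln r+\frac{34}3,\qquad Y\to\frac14-\frac12\ln r .
\]
The same limits follow by expanding Eq.~(\ref{loop}) directly in the two momentum
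regions. For $R$, the region $k\sim m_\mu$ gives $4-6\Delta$ and the region
$k\sim m_\pi$ gives $6(\Delta-\ln r)+22/3-4\pi\sqrt r/3$.

\section{Some comments on the Counterterms}

The constants $c_i$ are not fixed by chiral symmetry, and we have not determined
them from QCD. They contain the proton size effect, so the customary $-0.5\%$ must
not be added to Eq.~(\ref{dS}). For an estimate we assume that they are saturated
by the nucleon form factors. We multiply the photon propagator by $F(q^2)$, with
$q^2=-k^2$, representing the product of an electromagnetic and a weak form factor.
Two moments of $F$ enter:
\[
r_Z=-\frac4\pi\int_0^\infty\!\frac{dq}{q^2}\,(F-1),\qquad
\ln\frac{\bar\Lambda^2}{q_0^2}\simeq\int_{q_0^2}^\infty\frac{dq^2}{q^2}F
\quad(q_0\to0).
\]
The first is a weak analogue of the Zemach radius~\cite{Zemach}. Terms that only
rescale the tree amplitude are absorbed in the measured couplings.

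In the leading loops, a term linear in the size arises only from the
$\delta(k_0)$ part of the proton propagator. Restoring $m_\mu$, it is
\begin{align}
\delta\cT_Z&=\frac{\alpha m_\mu}{4\pi^2}\int\! d^3k\,(F-1)
\Big[\frac{2w_0}{\bk^4}+g_A\frac{\bs\cdot\bk\;\bsig\cdot\bk}{\bk^6}\Big]
\nonumber\\
&=-\alpha m_\mu r_Z\Big[\frac{w_0}2+\frac{g_AX}{12}\Big].
\end{align}
The coefficient of $w_0$ is {\em half} of what a static Coulomb wavefunction
would give. The physical reason is that the charge disappears in the capture. At
$|\bk|\gg m_\mu$, half of the static effect comes from negative-energy muon
states, which would feel the potential only afterwards.

In the loops of order $\lambda$, the form factor matters only at large $k$. With
$\Delta_\Lambda=\ln(\mu^2/\bar\Lambda^2)$, this region requires
\begin{gather*}
\av{\frac F{D_0^2}}=-(\Delta_\Lambda+1),\qquad
\av{\frac F{k_0^2D_0}}=2\Delta_\Lambda,\\
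\av{\frac{Fk^ik^j}{D_0^3}}=\frac{\delta^{ij}}4\Big(\Delta_\Lambda+\frac32\Big),
\qquad
\av{\frac{Fk^ik^j}{k_0^2D_0^2}}=-\delta^{ij}(\Delta_\Lambda+1).
\end{gather*}
At $\mu=\bar\Lambda$ the effect is to lower $\Delta$ by $1/3$ in the last
integral of Eq.~(\ref{three}), by $1$ in Eq.~(\ref{A2}), and by $3/2$ everywhere
else. Together with $\delta\cT_Z$ this gives $c_n=0$ and
\begin{align}
c_1(\bar\Lambda)&=-4\pi M_Nr_Z-\tfrac52-\tfrac92g_A\mu_V,\nonumber\\
c_X(\bar\Lambda)&=\tfrac{10\pi}3g_AM_Nr_Z+\tfrac92\mu_V-\tfrac14g_A
+\tfrac94g_A\mu_S .
\end{align}
For $F=(1+q^2/\Lambda^2)^{-4}$ with $\Lambda=0.9$~GeV one has
$r_Z=35/(8\Lambda)=0.96$~fm and $\bar\Lambda=\Lambda e^{-11/12}=0.36$~GeV. The
relative changes of the rates are then
\begin{center}
\begin{tabular}{lcccc}
\hline
 & $r_Z$ term & magnetic and recoil & sum & refs.~\cite{HKMS,CMP}\\
\hline
singlet & $-0.32\%$ & $+0.27\%$ & $-0.06\%$ & $-0.5\%$\\
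triplet & $-0.02\%$ & $-0.12\%$ & $-0.14\%$ & $-0.5\%$\\
\hline
\end{tabular}
\end{center}
Varying $\Lambda$ by $0.1$~GeV moves the singlet sum by $0.05\%$. The model omits
excited nucleon states and the dependence of the weak form factor in the loop on
$Q$, and terms of order $\alpha m_\mu^2r_Z^2$ lie beyond our accuracy. If the
counterterms are trusted to one third, the singlet uncertainty is $0.15\%$. This
figure is a judgement and not a bound. The triplet estimate is less reliable,
because its leading contact terms nearly cancel.

Within this estimate {\em the singlet rate rises by $0.44(15)\%$, or about
$3\,{\rm s}^{-1}$}, relative to the treatment of this order in
refs.~\cite{HKMS,CMP}. With the sensitivities of ref.~\cite{HKMS}, the value of
$r_A^2$ extracted from the measured rate increases by about $0.10\,{\rm fm}^2$.
At fixed $r_A$, the extracted $g_P$ increases by about $0.2$. Both shifts lie
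within the present errors, but the first is as large as the full error expected
from an improved experiment. Eq.~(\ref{dS}) reduces the missing photon-loop input
at this order to the single combination $c_1-3c_X+c_n$, which is a natural target
for a lattice or dispersive calculation.

\end{document}
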